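\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\def\CC{{\mathbb C}}
\def\RR{{\mathbb R}}
\def\CV{{\mathcal V}}
\def\CH{{\mathcal H}}
\def\la{\langle}
\def\ra{\rangle}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\t{\theta}
\def\e{\varepsilon}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\begin{document}

\title{Regions that admit Gaussian cubature rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For measures with the Bernstein--Markov property, Gaussian cubature rules of infinitely many degrees are shown not to exist on any convex body in $\RR^d$, $d\ge2$, or on any smoothly bounded plane region. Among the plane regions on which Chebyshev's inequality along chords is asymptotically sharp, those that admit such rules are determined completely. They are the two known regions and an explicit family of new ones.
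\end{abstract}

\maketitle

\section{Introduction}

Every measure on the real line has Gaussian quadrature rules, whereas the examples known in several variables live on a very short list of regions. We show that the existence of Gaussian rules is a rigid condition on the region itself, and we solve this condition for a natural class of plane regions.

We begin with the definitions. Let $\Pi_n$ be the space of polynomials of degree at most $n$ in $d$ variables, and let $\mu$ be a finite positive measure whose support $K\subset\RR^d$ is compact and has interior points. A cubature rule of degree $2n-1$ is a sum $Q(f)=\sum_{k=1}^N\lambda_kf(x_k)$, with $x_k\in\RR^d$ and $\lambda_k\in\RR$, that equals $\int f\,d\mu$ for $f\in\Pi_{2n-1}$. It has $N\ge\dim\Pi_{n-1}$ nodes, and it is \emph{Gaussian} if equality holds.

Two classical families have Gaussian rules of all degrees. The first \cite{BSX} comes from symmetric functions; in the plane it lives on the sets $\{(r+s,rs):r,s\in E\}$, $E\subset\RR$. When $E$ is an interval we call this set a \emph{parabolic triangle}. The second \cite{LSX,LX} comes from Chebyshev polynomials; in the plane it lives on the \emph{deltoid}
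$$
\Delta=\{e^{i\t}+se^{-i\t/2}:\t\in\RR,\ -2\le s\le2\}\subset\CC=\RR^2 .
$$
Xu \cite{X} looked for more examples among the generalized characteristic polynomials \cite{AS} of near banded Toeplitz matrices, and presented a family of perturbations of the second one. Explicit rules of the first kind are given in \cite{DE}.

Nonexistence has been proved mostly under symmetry or for special weights. For centrally symmetric measures in the plane, M\"oller \cite{M} showed that $N\ge\dim\Pi_{n-1}+\lfloor n/2\rfloor$; Jacobi weights on the triangle are treated in \cite{BS}. Huang \cite{H} recently proved that positive rules need a fixed proportion of extra nodes on centrally symmetric convex bodies, other than intervals, parallelograms and hexagons, for measures with a positive continuous density in the interior.

Our purpose is to find out which regions can occur. The measure has to fill its support for this question to be meaningful. We call $\mu$ \emph{regular} if it has the Bernstein--Markov property
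$$
\|P\|_K\le M_n\|P\|_{L^2(\mu)},\qquad P\in\Pi_n,\qquad M_n^{1/n}\to1 .
$$
On a convex body, every measure whose absolutely continuous part has positive density almost everywhere is regular, by the Remez inequality \cite{BG}. We call a compact set $K\subset\RR^d$ with interior points a \emph{region} if its extremal function
$$
V(z)=\sup\{\tfrac1n\log|P(z)|:n\ge1,\ P\in\Pi_n,\ \|P\|_K\le1\},\qquad z\in\CC^d,
$$
is continuous. Convex bodies and smoothly bounded compact sets are regions \cite{K}. We say that $K$ \emph{admits Gaussian rules} if it is the support of a regular measure that has a Gaussian rule of degree $2n-1$ for infinitely many $n$.

We prove that no convex body in $\RR^d$, $d\ge2$, admits Gaussian rules; in fact $cn^{d-1}$ extra nodes are always needed (Theorem \ref{thm:convex}). No plane region with $C^2$ boundary admits them either (Theorem \ref{thm:smooth}). Our main result, Theorem \ref{thm:main}, concerns plane regions on which Chebyshev's inequality along chords is asymptotically sharp. Such a region admits Gaussian rules if and only if it is an affine image of $\Delta$ or of an explicit region $K_{p,q}$, swept by segments of the lines
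$$
y=tx-t^2+|t-p|\,|t-q|,\qquad t\in\RR .
$$
Real $p,q$ give the parabolic triangles, and all other values give new regions. The same list is exhaustive for regions that carry some regular measure with slowly varying recurrence coefficients. In the near banded Toeplitz case it shrinks to the two classical regions (Corollary \ref{cor:toeplitz}). We do not classify arbitrary regions, and on the new regions we obtain only a sparse set of degrees.

Section 2 turns the existence of Gaussian rules into a property of $V$. Convex and smooth regions are treated in Section 3. In Section 4 we show that $V$ is an average of logarithms of linear functions, and the classification is carried out in Section 5.

\section{Orthogonal polynomials and extremal functions}

Polynomials have complex coefficients, and $\bar P$ is obtained from $P$ by conjugating them. Let $\CH_n$ be the space of homogeneous polynomials of degree $n$, and let $\CV_n$ be the orthogonal complement of $\Pi_{n-1}$ in $\Pi_n$ with respect to $\mu$. For $h\in\CH_n$, let $P_h\in\CV_n$ be the polynomial with leading form $h$, and write $\|h\|_\mu=\|P_h\|_{L^2(\mu)}$. This is the least norm of a polynomial with leading form $h$. The case $e=0$ of the first lemma is a form of the known criterion for Gaussian rules \cite{DX,L}.

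\begin{lem}\label{lem:hankel}
Let $Q$ be a rule of degree $2n-1$ with $\dim\Pi_{n-1}+e$ nodes. The forms $h$ for which $P_h$ vanishes at the nodes make up a subspace of codimension at most $e$ in $\CH_n$. On this subspace, $\|h\|_\mu$ depends only on $h\bar h$.
\end{lem}

\begin{proof}
The polynomials in $\Pi_n$ that vanish at the nodes form a space of dimension at least $\dim\CH_n-e$, and they are orthogonal to $\Pi_{n-1}$ because $Q$ is exact. For such a polynomial, $\|h\|_\mu^2=\int P_h\bar P_h\,d\mu-Q(P_h\bar P_h)$. The functional $\int-Q$ vanishes on $\Pi_{2n-1}$.
\end{proof}

For $a\in\CC^d$ and $b\in\RR^d$ put
$$
E(a,b)=\{b+ae^{i\t}+\bar ae^{-i\t}:\t\in\RR\}.
$$
This is an ellipse; for real $a$ it is the segment $b+[-2,2]a$. If $P\in\Pi_n$ has leading form $h$, then $h(a)$ is a Fourier coefficient of $P$ on $E(a,b)$. Hence
\begin{equation}\label{eq:ell}
|h(a)|\le\|P\|_K\qquad\text{if }E(a,b)\subset K .
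\end{equation}

For the rest of this section $K$ is a plane region. Then $V$ is plurisubharmonic, $K=\{V=0\}$, and $V(z)\le\log^+|z|+C$; see \cite{K}. We identify $P\in\Pi_n$ with the form $z_0^nP(z/z_0)$ on $\CC^3$ and define $G(z_0,z)$ by the same supremum as $V$. Thus $G(1,z)=V(z)$ and $G(cy)=G(y)+\log|c|$. The \emph{Robin function} of $K$ is $\rho(v)=G(0,v)$. The following facts are standard.

\begin{lem}\label{lem:G}
The function $G$ is continuous on $\CC^3\setminus\{0\}$. If $\mu$ is regular and $\{P_j\}$ is an orthonormal basis of $\Pi_n$, then $\frac1{2n}\log\sum_j|P_j|^2\to G$ uniformly.
\end{lem}

\begin{proof}
For $g\in GL_3(\CC)$ we have $G\circ g\le G+\max_{x\in K}G(g(1,x))$. The maximum tends to $0$ as $g$ tends to the identity, which gives continuity. The functions $\Psi_n=\sup\{|P|:P\in\Pi_n,\|P\|_K\le1\}$ are continuous and satisfy $\Psi_{n+m}\ge\Psi_n\Psi_m$, so $\frac1n\log\Psi_n\to G$ uniformly by Dini's argument. Finally, $\Psi_n^2/\mu(K)\le\sum|P_j|^2\le M_n^2\Psi_n^2$.
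\end{proof}

If $E(a,b)\subset K$, then $\rho(a)\le0$ by \eqref{eq:ell}. If moreover $\rho(a)=0$, then
\begin{equation}\label{eq:extremal}
V(a/c+b+\bar ac)=-\log|c|,\qquad 0<|c|\le1,
\end{equation}
because the subharmonic function $G(c,a+cb+c^2\bar a)$ vanishes on the unit circle and at $c=0$. Such extremal ellipses were studied for convex bodies in \cite{BLM}.

\begin{prop}\label{prop:harm}
Suppose that $K$ admits Gaussian rules. Let $\ell$ be a real linear form on $\RR^3$ that is positive on $\{1\}\times K$, and let $y,y'$ be a real basis of its kernel. Then $\tau\mapsto G(y+\tau y')$ is harmonic on $\CC\setminus\RR$. In particular, so is $\rho(1,\tau)$.
\end{prop}

\begin{proof}
Let $Q$ be Gaussian of degree $2n-1$. No nonzero element of $\Pi_{n-1}$ vanishes at the nodes, so there are Lagrange polynomials $l_k\in\Pi_{n-1}$. Since $\lambda_k\ell(x_k)=\int\ell\,l_k^2\,d\mu>0$, the functional
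$$
\Lambda(f)=\int\frac f\ell\,d\mu-Q\Big(\frac f\ell\Big),\qquad f\in\Pi_{2n},
$$
is defined. It vanishes on $\ell\,\Pi_{2n-1}$, so it depends only on the polynomial $f(y+\tau y')$.

In $L^2(\mu/\ell)$, the space $\CV_n$ is the orthogonal complement of $\ell\,\Pi_{n-1}$ in $\Pi_n$, and its elements vanish at the nodes by Lemma \ref{lem:hankel}. Restriction is therefore an isometry of $\CV_n$ onto the polynomials of degree at most $n$ in $\tau$, with the inner product $\Lambda(f\bar g)$. Let $p_0,\dots,p_n$ be the orthonormal polynomials of $\Lambda$, and let $\{P_j\}$ be an orthonormal basis of $\Pi_n$ in $L^2(\mu/\ell)$. The Christoffel--Darboux formula gives, with a recurrence coefficient $a_n$,
$$
\sum_j|P_j(y+\tau y')|^2=\sum_{k=0}^n|p_k(\tau)|^2=\frac{|p_n(\tau)|^2}{\Im\tau}\,\Im\Big(\tau-\frac{a_np_{n-1}(\tau)}{p_n(\tau)}\Big).
$$
The zeros of $p_n$ are real, so the last factor is positive and harmonic for $\Im\tau>0$. By Harnack's inequality it is comparable to its value at $\tau=i$ on compact sets, uniformly in $n$. As $\mu/\ell$ is regular, Lemma \ref{lem:G} shows that $G(y+\tau y')$ is a locally uniform limit of harmonic functions $\frac1n\log|p_n(\tau)|+c_n$. The lower half plane follows by conjugation.
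\end{proof}

\section{Convex regions and smooth regions}

Lemma \ref{lem:hankel} says that a Gaussian measure gives the same norm to $(x_1+ix_2)^{2m}$ and $(x_1^2+x_2^2)^m$. On a convex body this fails, once the coordinates are well chosen.

\begin{lem}\label{lem:john}
Let $K\subset\RR^d$, $d\ge2$, be a convex body. There are linear coordinates in which $K$ has diameter $4$ and contains an ellipse $E(a,b)$ with $|a_1+ia_2|>1$.
\end{lem}

\begin{proof}
Choose the Euclidean structure in which the centered ellipsoid of least volume containing $K-K$ is the ball of radius $4$. Its contact points span $\RR^d$. Hence $K$ contains segments $m_j+[-2,2]u_j$, $1\le j\le d$, with linearly independent unit vectors $u_j$.

If $m_1=m_2$, take the first two axes along $u_1+u_2$ and $u_1-u_2$, and put $a=\frac12(u_1+u_2)-\frac i2(u_1-u_2)$. Then $E(a,m_1)$ lies in the convex hull of the first two segments, and $a_1+ia_2=\frac12(|u_1+u_2|+|u_1-u_2|)>1$.

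If $m_1\ne m_2$, then $u_k\cdot(m_1-m_2)\ne0$ for some $k$, so $u_k\cdot(m_k-m_j)\ne0$ for some $j$. Take the first two axes in the span of $u_j,u_k$ and put $Z(x)=x_1+ix_2$. The set $Z(K)$ contains two segments of length $4$ with different midpoints, so the smallest disk containing it has radius $R>2$. Its center $o$ is a convex combination of contact points $Z(y_l)=o+Rw_l$, where $y_l\in K$ and $|w_l|=1$; say $\sum c_lw_l=0$. The points $\sum c_l(1+\Re(\bar w_le^{i\t}))y_l$ are convex combinations of the $y_l$. They form an ellipse with $a=\frac12\sum c_l\bar w_ly_l$, and $Z(a)=R/2>1$.
\end{proof}

\begin{thm}\label{thm:convex}
For every convex body $K\subset\RR^d$, $d\ge2$, there is a $c>0$ with the following property. If $\mu$ is a regular measure with support $K$ and $n$ is large, then every cubature rule of degree $2n-1$ for $\mu$ has at least $\dim\Pi_{n-1}+cn^{d-1}$ nodes.
\end{thm}

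\begin{proof}
Use the coordinates of Lemma \ref{lem:john} and write $Z=x_1+ix_2$. Shrinking the ellipse slightly toward an interior point, we find $r>1$, $b\in\RR^d$ and a closed ball $B\subset\CC^d$ such that $E(a,b)\subset K$ and $|Z(a)|\ge r$ for all $a\in B$. Let $n=2m+k$ and $g\in\CH_k$. By \eqref{eq:ell},
$$
M_n\|Z^{2m}g\|_\mu\ge r^{2m}\|g\|_B .
$$
On the other hand,
$$
(x_1^2+x_2^2)^m=\frac{c_m}{2\pi}\int_0^{2\pi}(x_1\cos\t+x_2\sin\t)^{2m}d\t,\qquad c_m=4^m\Big/\binom{2m}m\le2m+1 .
$$
Each of these linear forms maps $K$ into an interval of length $4$, whose monic Chebyshev polynomials have norm $2$. Replacing the powers by these polynomials, and using $\|g\|_K\le C^k\|g\|_B$, we obtain
$$
\|(x_1^2+x_2^2)^mg\|_\mu\le2(2m+1)\mu(K)^{1/2}C^k\|g\|_B .
$$
Fix $\e>0$ with $C^\e<r^{1-\e}$, and take $k=\e n+O(1)$. For large $n$ the two norms are different for every $g\ne0$. If a rule had $e<\frac12\dim\CH_k$ extra nodes, both forms would lie in the subspace of Lemma \ref{lem:hankel} for some $g\ne0$, and their norms would be equal. Thus $e\ge\frac12\dim\CH_k\ge cn^{d-1}$.
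\end{proof}

The weights may have any sign and the nodes may lie outside $K$. For $d=2$ the order of the bound is sharp, since M\"oller's bound is attained on the square \cite{MP}. Where the result of \cite{H} applies, it gives more.

\begin{thm}\label{thm:smooth}
Let $K$ be a plane region with $D\subset K\subset D'$, where $D$ and $D'$ are disks with a common boundary point. Then $K$ does not admit Gaussian rules. This applies to every plane region with $C^2$ boundary.
\end{thm}

\begin{proof}
Let $x+\RR v$, $|v|=1$, be the common tangent at the common point $x$, and put $u(\tau)=V(x+\tau v)$. Suppose that $K$ admits Gaussian rules. The tangent is a limit of lines that miss $D'$, so $u$ is harmonic for $\Im\tau>0$ by Proposition \ref{prop:harm}. The extremal function of the unit disk is $\frac12\operatorname{arccosh}(|z|^2+|z_1^2+z_2^2-1|)$; see \cite{K}. With $r,r'$ the two radii, this gives
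$$
\operatorname{arcsinh}(|\tau|/r')\le u(\tau)\le\operatorname{arcsinh}(|\tau|/r).
$$
A nonnegative harmonic function is at least the Poisson integral of its boundary values. The lower bound thus forces $u(is)/s\to\infty$ as $s\to0^+$, contrary to the upper bound. If the boundary is $C^2$, take for $x$ a point of $K$ farthest from the origin.
\end{proof}

\section{Regions swept by segments}

From now on $d=2$, and $a\wedge v=a_1v_2-a_2v_1$. The inequality $\rho(a)\le0$, valid when $K$ contains a segment $b+[-2,2]a$, is the limiting form of Chebyshev's inequality for leading coefficients.

\begin{defn}
A region satisfies the \emph{chord condition} if, for every $a\in\RR^2$ with $\rho(a)=0$, it contains a segment $b+[-2,2]a$.
\end{defn}

Convex bodies satisfy this condition, because a longest chord in a given direction has parallel supporting lines at its ends. So do the two classical regions, by Lemma \ref{lem:family} below.

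There is also a condition in terms of the three--term relation. Multiplication by $x_i$ in $L^2(\mu)$ equals $A_i+B_i+A_i^*$, where $A_i\CV_n\subset\CV_{n+1}$ and $B_i\CV_n\subset\CV_n$.

\begin{defn}
A measure is \emph{slowly varying} if the commutator of any two of the six operators $A_i,B_i,A_i^*$, restricted to $\Pi_N$, has Hilbert--Schmidt norm $o(N)$.
\end{defn}

We shall use logarithmic energy in homogeneous form. For a probability measure $m$ on $\CC^2\setminus\{0\}$ with $\log|a|$ integrable, put $u_m(v)=\int\log|a\wedge v|\,dm(a)$. By the Riesz decomposition, every plurisubharmonic $u$ with $u(cv)=u(v)+\log|c|$ is of the form $u_m+\text{const}$, and $u$ determines the distribution of the direction of $a$. The pairing
$$
\la u_m+c,u_{m'}+c'\ra=\iint\log|a\wedge a'|\,dm\,dm'+c+c'
$$
depends only on the two functions and is continuous under uniform convergence. The energy principle on the Riemann sphere states that, for continuous $u$,
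\begin{equation}\label{eq:energy}
\la u,u\ra+\la u',u'\ra-2\la u,u'\ra\le0,
\end{equation}
with equality only if $u-u'$ is constant.

A \emph{system of segments} for $K$ is a probability measure $\sigma$ on pairs $(a,b)\in\RR^2\times\RR^2$ such that $E(a,b)\subset K$ and $\rho(a)=0$ on its support, and
\begin{equation}\label{eq:rho}
\rho(v)=\int\log|a\wedge v|\,d\sigma-I
\end{equation}
for some constant $I$.

\begin{lem}\label{lem:sigma}
Let $K$ be a region for which $\rho(1,\tau)$ is harmonic off $\RR$. If $K$ satisfies the chord condition, or is the support of a slowly varying regular measure, then it has a system of segments.
\end{lem}

\begin{proof}
Write $\rho=u_\nu-I$, where $\nu$ is carried by real vectors with $\rho(a)=0$. Integration against $\nu$ gives $I=\la u_\nu,u_\nu\ra$. Under the chord condition, $\nu$ lifts to the compact set of pairs $(a,b)$ with $\rho(a)=0$ and $E(a,b)\subset K$, and we are done.

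Now let $\mu$ be regular and slowly varying. Consider the normalized traces over $\Pi_{N-1}$ on the unital $C^*$-algebra generated by the $A_i$ and $B_i$. Any limit point of these states vanishes on the commutator ideal. It is therefore a probability measure on the characters, and we let $\sigma$ be the distribution of the values $(a,b)\in\CC^2\times\RR^2$ taken at $(A,B)$. Multiplying $\CV_n$ by $e^{in\t}$ replaces $A_i$ by $e^{i\t}A_i$, and the joint spectrum of $(x_1,x_2)$ is $K$. Hence $E(a,b)\subset K$, and $\rho(a)\le0$, on the support of $\sigma$.

Let $g_n$ be the Gram determinant of the monomials of $\CH_n$ for $\|\cdot\|_\mu$, and let $k_n(v)=\sum|h_j(v)|^2$ for an orthonormal basis $\{h_j\}$ of $\CH_n$. By Lemma \ref{lem:G}, $\log k_n=2n\rho+o(n)$. The operator $A_v=v_1A_2-v_2A_1$ maps $P_h$ to $P_{(v\wedge x)h}$, and
$$
\det(A_v^*A_v|_{\CV_n})=k_{n+1}(v)\,g_{n+1}/g_n .
$$
For $v=(1,0)$ this is the cofactor formula for the inverse Gram matrix, and the general case follows by a substitution in $SL_2(\CC)$. Next, Hadamard's inequality applied to the Vandermonde determinant gives
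$$
\prod_{0\le i<j\le N}|a^{(i)}\wedge a^{(j)}|^2\le g_N\prod_{j=0}^Nk_N(a^{(j)}).
$$
Taking logarithms and integrating each $a^{(j)}$ against $\nu$ yields $\log g_N\ge N^2I+o(N^2)$. Consequently
$$
\log\det(A_v^*A_v|_{\Pi_{N-1}})\ge N^2(\rho(v)+I)+o(N^2).
$$
Divide by $\dim\Pi_{N-1}$, bound $\log s$ by $\log(s+\e)$, and let $N\to\infty$ and then $\e\to0$. We get $u_\sigma\ge u_\nu$, where $u_\sigma$ is the potential of the distribution of $a$. Hence
$$
I\le\la u_\sigma,u_\nu\ra=I+\int\rho(a)\,d\sigma\le I,\qquad \la u_\sigma,u_\sigma\ra\ge\la u_\nu,u_\sigma\ra=I .
$$
So $\rho(a)=0$ almost everywhere, and \eqref{eq:energy} gives $u_\sigma=u_\nu$. In particular $a$ has a real direction. Multiplying $a$ by a unimodular number makes it real and does not change $E(a,b)$.
\end{proof}

The next proposition recovers $V$ from its behavior at infinity. The subharmonicity used in its proof is in the spirit of Yamaguchi's theorem on the variation of capacity \cite{R}. We state it in a generality that will be needed later.

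\begin{prop}\label{prop:lines}
Let $G$ be a continuous function on $\CC^3\setminus\{0\}$ that is a uniform limit of functions $\frac1{2n}\log\sum_j|P_j|^2$, with finitely many forms $P_j$ of degree $n$. Put $V=G(1,\cdot)$ and $\rho=G(0,\cdot)$. Let $\sigma$ be a compactly supported probability measure on real pairs $(a,b)$ such that \eqref{eq:rho} holds, and \eqref{eq:extremal} holds on its support. Then
\begin{equation}\label{eq:lines}
V(z)=\int\log|a\wedge(z-b)|\,d\sigma-I,\qquad z\in\CC^2 .
\end{equation}
In particular, this holds for every system of segments of a region.
\end{prop}

\begin{proof}
Choose $\delta>0$ such that $\delta|x_1|<1$ on all the segments. Let $\Omega$ be the connected open set $(\CC\setminus\RR)\cup(-\delta,\delta)$. For $\zeta\in\Omega$ put $a_\zeta=(a_1,a_2+\zeta\,a\wedge b)$, which is not zero, and
$$
u_\zeta(v)=G(\zeta v_1,v),\qquad u'_\zeta(v)=\int\log|a\wedge(v-\zeta v_1b)|\,d\sigma-I=\int\log|a_\zeta\wedge v|\,d\sigma-I .
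$$
We examine the three terms of \eqref{eq:energy} as functions of $\zeta$.

First, $\la u'_\zeta,u'_\zeta\ra=\iint\log|a_\zeta\wedge a'_\zeta|\,d\sigma\,d\sigma-2I$ is subharmonic.

Second, $\la u_\zeta,u'_\zeta\ra=\int G(\zeta a_1,a_\zeta)\,d\sigma-I$ is harmonic. Indeed, $(\zeta a_1,a_\zeta)=r(1,b)+s(0,a)$ with $r=\zeta a_1$ and $s=1-\zeta b_1$. By \eqref{eq:extremal}, $G$ equals $\log|\frac12(s+\sqrt{s^2-4r^2})|$ at this point, with the root of larger modulus, and $s/r\notin[-2,2]$ for $\zeta\in\Omega$.

Third, $\la u_\zeta,u_\zeta\ra$ is subharmonic. By uniform approximation we may take $G=\frac1{2n}\log\sum|P_j|^2$. Up to a constant, this is the expectation of $\frac1n\log|P|$, where $P=\sum\xi_jP_j$ has independent standard complex Gaussian coefficients. For binary forms $f,f'$ of degree $n$, factoring shows that $\la\frac1n\log|f|,\frac1n\log|f'|\ra=n^{-2}\log|\operatorname{Res}(f,f')|$. So, up to a constant, $\la u_\zeta,u_\zeta\ra$ is the expectation of $n^{-2}\log|\operatorname{Res}|$ for two independent copies of $P(\zeta v_1,v)$. This resultant is a polynomial in $\zeta$.

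The left side of \eqref{eq:energy} for $u_\zeta,u'_\zeta$ is thus subharmonic and nonpositive on $\Omega$. It vanishes at $\zeta=0$ by \eqref{eq:rho}, so it vanishes identically, and $u_\zeta-u'_\zeta$ is constant in $v$. At $v=(0,1)$ both functions equal $\rho(v)$, so $u_\zeta=u'_\zeta$. Taking $\zeta=1/z_1$ and $v=z$ gives \eqref{eq:lines} for $z_1\notin\RR$. Both sides are plurisubharmonic, so they agree everywhere.
\end{proof}

Let $\sigma$ be a system of segments, and let $\Gamma$ be the compact family of lines $b+\RR a$ with $(a,b)$ in its support. We also regard $\sigma$ as a distribution of lines. Since $\rho$ is finite, each direction has probability zero.

\begin{lem}\label{lem:geom}
\begin{enumerate}
\item If $L=b+\RR a$ with $(a,b)$ in the support of $\sigma$, then $K\cap L=E(a,b)$. The point where a random line crosses $L$ has the arcsine distribution on this segment.
\item Any two lines of $\Gamma$ meet at a point of $K$, and every point of $K$ lies on a line of $\Gamma$.
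\item Every triangle bounded by three lines of $\Gamma$ is contained in $K$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By \eqref{eq:extremal}, the restriction of $V$ to the complexification of $L$ is the Green function of $E(a,b)$. By \eqref{eq:lines}, its Riesz measure is the distribution of the crossing point.

(2) If $L'\in\Gamma$ missed $K\cap L$, so would all lines near $L'$, contrary to (1). On the part of $\RR^2$ that lies on no line of $\Gamma$, which is open, $V$ is nonnegative and locally strictly concave by \eqref{eq:lines}. It cannot vanish there.

(3) By (1) and (2), the part of each line of $\Gamma$ that lies in the triangle belongs to $K$. It suffices to show that the triangle contains no component $C$ of the complement of these lines. Such a $C$ is bounded, open and convex, and $\partial C\subset K$. Each boundary point lies on a line of $\Gamma$ that supports $C$. Hence all tangents of $C$, and by closure all one--sided tangents, belong to $\Gamma$. The boundary contains no segment, since by (1) other lines would cross it and enter $C$. It has a corner, since $\Gamma$ contains no parallel lines.

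Choose coordinates in which the corner is the origin and the tangent cone is the first quadrant. Both axes belong to $\Gamma$. A tangent at a boundary point near the origin cuts one axis in its positive half and the other in its negative half, and both cases occur. By (2), the origin is an interior point of the segments of $K$ on both axes. By (1), the lines that cross the first axis in $(0,\e]$ have probability at least $c\e$. They miss $C$, so their slopes tend to $0$ uniformly as $\e\to0$. They therefore cross the second axis within $o(\e)$ of the origin, and by (1) this has probability $o(\e)$, a contradiction.
\end{proof}

Let $\CC_+$ be the upper half plane. By \eqref{eq:rho}, there is a holomorphic function $W$ on $\CC_+$ with $\log|W(\tau)|=-\rho(1,\tau)$. Put $\a(\tau)=W(\tau)(1,\tau)$. Then $\rho(\a)=0$, so $\a$ is bounded, and $\a\wedge\a'=W^2\ne0$.

\begin{lem}\label{lem:ellipses}
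There is a real analytic map $\b:\CC_+\to\RR^2$ such that the ellipses $E(\a(\tau),\b(\tau))$ lie in $K$. For each $L\in\Gamma$, the segment $K\cap L$ is a limit of these ellipses as $\tau$ tends to the slope of $L$. Moreover,
\begin{equation}\label{eq:pde}
\a'\wedge\overline{\a'}\ne0,\qquad \b_{\bar\tau}=\kappa\,\a'\quad\text{with }|\kappa|=1 .
\end{equation}
\end{lem}

\begin{proof}
Fix $\tau$. Among the ellipses $E(r\a,\b)$ that meet all lines of $\Gamma$, choose one with the least $r\ge0$. Then $r>0$, as otherwise $V(\b)=-\infty$. By minimality, the outer normals of the lines of $\Gamma$ tangent to this ellipse do not lie in an open half plane. No two of the lines are parallel, so three of them bound a triangle around the ellipse, and the ellipse lies in $K$ by Lemma \ref{lem:geom}. For a line that meets the ellipse, the mean of $\log|a\wedge(x-b)|$ over $\t$ is $\log|a\wedge r\a|$. Averaging \eqref{eq:lines} gives $\rho(r\a)=0$, so $r=1$.

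Let $\tau$ tend to the slope of $L=b+\RR a$. Any limit of the ellipses is a segment in $K$ that is a translate of $E(a,b)$, because $\rho(\a)=\rho(a)=0$. It meets $L$, so it equals $K\cap L$.

Near $(0,\a(\tau))$, $G$ is the real part of the holomorphic function
$$
F(z_0,v)=\int\log\big(a\wedge(v-z_0b)\big)\,d\sigma+\text{const},
$$
which we normalize by $F(0,\a(\cdot))=0$. By \eqref{eq:extremal}, for small $c$,
\begin{equation}\label{eq:F}
F(c,\a+c\b+c^2\bar\a)=0 .
\end{equation}
The differential of $F(0,\cdot)$ at $\a$ is $\phi(v)=\int(a\wedge v)/(a\wedge\a)\,d\sigma$. It does not vanish at any real $v\ne0$. To see this, write $\a=c_0(v'+\eta v)$ with $v'$ real and $\eta\notin\RR$. The integrand is $c_0^{-1}(s+\eta)^{-1}$ with $s$ real, and $\Im(s+\eta)^{-1}$ has a fixed sign. Since $\phi(\a')=0$, we get $\a'\wedge\overline{\a'}\ne0$. Also, the derivative of \eqref{eq:F} at $c=0$ is the equation $\phi(\b)=-F_{z_0}(0,\a)$, which determines $\b$ and shows that it is real analytic.

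Differentiating \eqref{eq:F} in $\tau$ and in $\bar\tau$, we find that the nonzero differential of $F(c,\cdot)$ annihilates $\a'+c\b_\tau$ and $\b_{\bar\tau}+c\overline{\a'}$. Their wedge product vanishes for all small $c$. Its constant term gives $\b_{\bar\tau}=\kappa\a'$, hence $\b_\tau=\bar\kappa\overline{\a'}$. Its linear term then gives $|\kappa|=1$.
\end{proof}

\section{A family of deltoids and Gaussian cubature rules}

Let $p\ne q$ be complex numbers with $\Im p\le0$ and $\Im q\le0$. Put $\omega_1=(p+q)/2$ and $\omega_2=pq/2$. For $\Im\tau\ge0$ define, with square roots in the closed first quadrant,
\begin{equation}\label{eq:family}
w=\tau-\sqrt{\tau-p}\sqrt{\tau-q},\qquad \a=(w-\omega_1,\tfrac12w^2-\omega_2),\qquad \b=(w+\bar w,|w|^2).
\end{equation}
These functions are continuous at $\infty$, and $\a=(w-\omega_1)(1,\tau)$. For $t\in\RR\cup\{\infty\}$, the set $S_t=E(\a(t),\b(t))$ is a segment of slope $t$. For finite $t$ it lies on the line $L_t$ given by $y=tx-t^2+|t-p||t-q|$. We define
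$$
K_{p,q}=\bigcup_{t\in\RR\cup\{\infty\}}S_t .
$$
A real affine change of $(p,q)$ that preserves the half plane changes $K_{p,q}$ by an affine map, so there are two essential real parameters. Direct substitution gives $K_{-1,1}=\{(r+s,1+\frac12rs):|r|,|s|\le2\}$, a parabolic triangle.

\begin{thm}\label{thm:main}
A plane region that satisfies the chord condition admits Gaussian rules if and only if it is an affine image of $\Delta$ or of some $K_{p,q}$. All these sets are regions that satisfy the chord condition.

The list is also exhaustive among the regions that support some slowly varying regular measure, which need not be the measure that has the Gaussian rules.
\end{thm}

\begin{proof}[Proof of necessity]
By Proposition \ref{prop:harm} and Lemma \ref{lem:sigma}, $K$ has a system of segments. By Lemmas \ref{lem:geom} and \ref{lem:ellipses}, $K$ is the closure of the union of the ellipses $E(\a,\b)$, and it is also the union of their limits at real slopes. It remains to solve \eqref{eq:pde}. This equation keeps its form under holomorphic changes of the variable, under real affine maps, and when $\a$ is multiplied by a unimodular constant.

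\emph{Case 1: $\a'$ has constant direction.} Let $Z$ be a complex linear form with $Z(\a')=0$. It identifies $\RR^2$ with $\CC$, since this direction is not real. The function $Z(\a)$ is a nonzero constant, which we scale to be $1$. Then $w=\overline{Z(\bar\a)}$ is a M\"obius function of $\tau$ that is unimodular on $\RR$ and bounded on $\CC_+$, so it maps $\CC_+$ onto the unit disk. In the variable $w$, \eqref{eq:pde} gives $Z(\b)_{\bar w}=0$ and $|Z(\b)_w|=1$. After a translation, $Z(\b)=\eta^{-3}w$ for a unimodular constant $\eta$. Replacing $Z,e^{i\t},w$ by $\eta Z,\eta e^{i\t},\eta^{-2}w$, the ellipses become
$$
\{e^{i\t}+w+\bar we^{-i\t}\}=\{e^{i\t}+2e^{-i\t/2}\Re(we^{i\t/2})\},\qquad|w|<1 .
$$
The closure of their union is $\Delta$.

\emph{Case 2: the direction of $\a'$ varies.} On a small disk, use the slope $w$ of $\a'$ as the variable, so that $\a'=g(w)(1,w)$ and $D=w-\bar w\ne0$. Write $f=\b_1$. Then $(\b_2)_{\bar w}=wf_{\bar w}$. Since $(\b_2)_{w\bar w}$ is real and $|\kappa|=1$,
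$$
Df_{w\bar w}=f_w-f_{\bar w},\qquad f_wf_{\bar w}=|g|^2 .
$$
Put $k=f_{\bar w}/f_w$, $m=(\log f_{\bar w})_w$ and $\g=g'/g$. The first equation gives $1/k=1+Dm$ and, since $|k|=1$, $\bar m=km$. The second gives $(\log k)_w=2m-\g$ and $(\log k)_{\bar w}=\bar\g-2\bar m$. Differentiating $1/k=1+Dm$, we obtain
\begin{equation}\label{eq:m}
Dm_w=(\g-2m)(1+Dm)-m,\qquad Dm_{\bar w}=3m-\bar\g/k .
\end{equation}
As $\log|f_{\bar w}|$ is harmonic, $m_{\bar w}$ is imaginary, so $3m-\bar\g/k$ is real. This means that
$$
\bar\g=k^2(\g+3Dm^2).
$$
Differentiating in $w$ and using the first identity in \eqref{eq:m}, we arrive at
$$
15m^2-10\g m+2\g^2-\g'=0 .
$$
Hence $m$ is holomorphic on a smaller disk.

If $m\not\equiv0$, then $1/\bar m-1/m=D$ shows that $w+1/m$ is real, so it is a constant $\xi$. Pass to the coordinates $(x_2-\xi x_1,-x_1)$. The new slope is $1/(\xi-w)$, and the new $f_{\bar w}$ is $(\bar w-\xi)^2(w-\xi)f_{\bar w}$, whose derivative in $w$ vanishes. The change has determinant $1$, so $\tau$ still ranges over $\CC_+$. We may therefore assume $m\equiv0$.

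Now $f_w=f_{\bar w}$ and $f_{w\bar w}=0$, so $f_w$ is a real constant, and $g$ is a constant of the same modulus. After a dilation of the plane and a change of the phase of $\a$, both are $1$. Integrating and translating, we get the formulas for $\a$ and $\b$ in \eqref{eq:family}, with some $p,q\in\CC$. They hold on all of $\CC_+$ by analyticity, with $w=\a_1+\omega_1$. The relation $\a_2=\tau\a_1$ reads $(w-\tau)^2=(\tau-p)(\tau-q)$. Since $w$ is bounded and holomorphic on $\CC_+$ and $\a_1\ne0$, it follows that $p\ne q$, that $p,q\notin\CC_+$, and that $w$ is the branch in \eqref{eq:family}. Thus $K=K_{p,q}$.
\end{proof}

For the converse we first compute the extremal functions.

\begin{lem}\label{lem:family}
The sets $K_{p,q}$ and $\Delta$ are regions. They satisfy the chord condition, they have systems of segments, and their extremal functions are locally H\"older continuous.
\end{lem}

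\begin{proof}
For $K=K_{p,q}$ and $z\in\CC^2$, consider the Laurent polynomial
$$
\chi_z(c)=(z_1+\omega_1/c+\bar\omega_1c)^2-2(c^{-1}+2+c)(z_2+\omega_2/c+\bar\omega_2c).
$$
Its extreme coefficients are $(p-q)^2/4$ and the conjugate of this number. Let $c_1,\dots,c_4$ be its zeros and put $V_0(z)=\max_j|\log|c_j||$. The eight numbers $H=z_0c_j^{\pm1}$, taken at $z/z_0$, are the roots of a monic polynomial in $H$ that is homogeneous in $(H,z_0,z)$. So $V_0$ is locally H\"older continuous and extends homogeneously as $G_0=\log\max|H|$. The forms $(\sum H^{kn})^{8!/k}$, $1\le k\le8$, show that $G_0$ is a uniform limit of the kind required in Proposition \ref{prop:lines}.

Put $\xi=\sqrt{\tau-p}$, $\eta=\sqrt{\tau-q}$ and $W_\pm=\frac12(\xi\pm\eta)^2$, so that $W_-=w-\omega_1$. At $(z_0,z)=(0,1,\tau)$, the nonzero values of $H$ are $1/W_\pm$ and the analogous numbers for $\bar p,\bar q$. We have
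$$
|W_-|\le|W_+|,\qquad|W_-W_+|=\tfrac14|p-q|^2,\qquad|W_-|+|W_+|=|\tau-p|+|\tau-q| .
$$
For $\Im\tau\ge0$, the last sum does not increase when $p,q$ are conjugated. Hence $G_0(0,1,\tau)=-\log|W_-|$ there, and in particular it is finite. By conjugation symmetry, its Riesz measure is carried by the real directions. Let $\sigma$ be the image of this measure under $t\mapsto S_t$. Then \eqref{eq:rho} holds for $G_0$.

For any $w\in\CC$, with $\a,\b$ as in \eqref{eq:family}, substitution shows that $\chi_z(c)=0$ at $z=\a/c+\b+\bar\a c$. For real $t$, apply this to both values $w=\omega_1+W_\pm$. They give two segments on the same line $L_t$, and at a generic point of $L_t$ they account for all four zeros (for $t\ne p,q$). So on $L_t$ the function $V_0$ is the larger of the Green functions of the two segments. In the first coordinate, their centers differ by $4\Re(\xi\eta)$ and their half lengths by $4\Re(\xi\bar\eta)$. As $\xi,\eta$ lie in the first quadrant, $|\Re(\xi\eta)|\le\Re(\xi\bar\eta)$, so $S_t$ is contained in the other segment. Thus $V_0$ satisfies \eqref{eq:extremal} on $S_t$, and by continuity this holds for all $t$.

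By Proposition \ref{prop:lines}, $V_0$ is given by \eqref{eq:lines}. It vanishes on $K$, so $V_0\le V$. Conversely, let $P\in\Pi_n$ with $\|P\|_K\le1$. The function $\frac1n\log|P|-G_0$ is upper semicontinuous on the complex projective plane. It is nonpositive on the complexified lines of $\Gamma$, by Bernstein's inequality for their segments, and it is plurisubharmonic off them. The maximum principle on each projective line shows that it is nonpositive everywhere. So $V=V_0$, and the segments $S_t$ verify the chord condition. The proof of Lemma \ref{lem:geom} did not use interior points, so $K$ contains a triangle and is a region.

For $\Delta$ the same argument applies to $\chi_z(c)=c^3-(z_1+iz_2)c^2+(z_1-iz_2)c-1$. Here $G_0(0,v)=\log\max|v_1\pm iv_2|$. On the line $\{e^{i\t}+se^{-i\t/2}\}$ the zeros are $e^{i\t}$ and $e^{-i\t/2}r^{\pm1}$, where $s=r+1/r$.
\end{proof}

The nodes of our rules will be the crossing points of random lines, that is, natural lattices in the sense of \cite{CY}. Let $K$ be as in Lemma \ref{lem:family}, and let $\mu_0$ be the distribution of the crossing point of two independent lines with law $\sigma$. By Lemma \ref{lem:geom}, its support is $K$.

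\begin{lem}\label{lem:nodes}
For every $\e>0$ there are $m_0$ and, for large $n$, sets $Z_n\subset K$ of $\binom{n+1}2$ points, whose uniform probability measures $\nu_n$ converge weakly to $\mu_0$, such that
\begin{align}
\|P\|_K^2&\le e^{\e m}\int|P|^2d\nu_n&&\text{for }P\in\Pi_m,\ m_0\le m<n,\label{eq:n1}\\
\|f\|_K&\le e^{\e n}\max_{Z_n}f&&\text{for }f\in\Pi_{2n-1},\ f\ge0\text{ on }K.\label{eq:n2}
\end{align}
\end{lem}

\begin{proof}
It suffices to prove the bounds with $C\e$ in place of $\e$. To a random line attach the function $\ell(x)=e^{-I}a\wedge(x-b)$. By \eqref{eq:lines}, $\log|\ell(x)|$ has expectation $0$ for $x\in K$. The mean of $\log|\ell|$ over the sphere of radius $r$ about $x$ in $\CC^2$ is at least $\log|\ell(x)|$, and it exceeds this by at least $1$ if $|\ell(x)|\le cr$. Since $V$ is H\"older continuous, the latter event has probability at most $Cr^\delta$. So $\log|\ell(x)|$ has exponential moments that are bounded uniformly on $K$.

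Call a family of $r$ lines, with crossing points $x_{ij}$, \emph{good} if for all $i\ne j$
$$
\Big\|\prod_{k\ne i,j}\ell_k\Big\|_K\le e^{\e r}\qquad\text{and}\qquad\Big|\prod_{k\ne i,j}\ell_k(x_{ij})\Big|\ge e^{-\e r}.
$$
A family of $r$ independent lines fails to be good with probability at most $C_\e e^{-c_\e r}$. For the second inequality, condition on the lines $i,j$ and use Chernoff's bound. For the first, the expectation of $\log(|\ell(x)|+\eta)$ tends to $0$ with $\eta$, uniformly on $K$ by Dini's theorem. Fix a small $\eta$ and apply Hoeffding's inequality to these bounded, uniformly Lipschitz functions on a finite net of $K$. For a good family the products above give a Lagrange basis of $\Pi_{r-2}$, so
\begin{equation}\label{eq:lagrange}
\|P\|_K\le r^2e^{2\e r}\max_{i<j}|P(x_{ij})|,\qquad P\in\Pi_{r-2}.
\end{equation}

Take independent lines $L_0,\dots,L_n,L'_0,\dots,L'_{2n}$, and let $Z_n$ be the set of crossing points of $L_0,\dots,L_n$. Then $\nu_n\to\mu_0$ in probability. If $m_0$ is large, Markov's inequality shows that the following holds with probability at least $3/4$: for every $m_0\le m<n$, at least half of the subfamilies of $m+2$ of the lines $L_k$ are good. Squaring \eqref{eq:lagrange}, replacing the maximum by a sum, and averaging over the subfamilies, we get \eqref{eq:n1}.

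With probability tending to $1$, the families $\{L_k\}$, $\{L'_k\}$ and all $\{L'_j,L_1,\dots,L_n\}$ are good. By the arcsine law, we may also assume that each crossing point is at distance at least $n^{-5}$ from the ends of its two segments. Let $f$ be as in \eqref{eq:n2}, with $\|f\|_K=1$. Consider a line $L$ of one of the good families of $n+1$ lines, and suppose that $f\le\delta\le1$ at its $n$ crossing points in that family. Along $K\cap L$, the polynomial Markov inequality gives $|f''|\le Cn^4$. Since $f\ge0$ within distance $n^{-5}\sqrt\delta$ of each crossing point, Taylor's formula gives $|f'|\le Cn^5\sqrt\delta$ at these points. The Lagrange polynomials $l_i$ of the points satisfy $|l_i|\le e^{2\e(n+1)}$ on $K\cap L$, so $|l_i'|\le Cn^2e^{2\e(n+1)}$. Hermite's formula
$$
f(s)=\sum_i\big[f(s_i)+(f'(s_i)-2l_i'(s_i)f(s_i))(s-s_i)\big]l_i(s)^2
$$
then gives $f\le e^{C\e n}\sqrt\delta$ on $K\cap L$.

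Let $\delta=\max_{Z_n}f$. Apply this estimate to the lines $L_k$, and then to the lines $L'_j$. We find $f\le e^{C\e n}\delta^{1/4}$ at all crossing points of $L'_0,\dots,L'_{2n}$. Now \eqref{eq:lagrange} with $r=2n+1$ gives $1\le e^{C\e n}\delta^{1/4}$, which is \eqref{eq:n2}.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{thm:main}]
Letting $n\to\infty$ in \eqref{eq:n1} shows that $\mu_0$ is regular. We construct probability measures $\mu_k\ge c_k\mu_0$ on $K$, with $c_k>0$, starting from $\mu_1=\mu_0$, $c_1=1$ and $n_0=1$.

Given $\mu_k$, apply Lemma \ref{lem:nodes} with $\e=1/k$, and choose $m_k\ge\max(m_0,n_{k-1})$ with $e^{-m_k/k}\le c_k/2$. The moments of $\mu_k-\frac12c_k\mu_0$ up to degree $2m_k$ form an interior point of the moment cone of $K$. The sets $Z_n$ become dense in $K$ and $\nu_n\to\mu_0$. Hence, for large $n=n_k>m_k$, the moments of $\mu_k-\frac12c_k\nu_n$ up to that degree are those of a positive measure on $Z_n$. So there is a measure $Q_k\ge\frac12c_k\nu_n$ on $Z_n$ that agrees with $\mu_k$ on $\Pi_{2m_k}$.

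Put $c_{k+1}=e^{-2n_k/k}$. If $n_k$ is large enough, \eqref{eq:n2} shows that $Q_k-c_{k+1}\mu_0$ is nonnegative on the polynomials of $\Pi_{2n_k-1}$ that are nonnegative on $K$. By the extension theorem of M.~Riesz, it agrees on $\Pi_{2n_k-1}$ with a positive measure on $K$. Adding $c_{k+1}\mu_0$ to this measure defines $\mu_{k+1}$.

The moments stabilize, so $\mu_k$ converges weakly to a measure $\mu$ that agrees with $\mu_k$ on $\Pi_{2m_k}$. As $m_{k+1}\ge n_k$, each $Q_k$ is a rule of degree $2n_k-1$ for $\mu$. It has $\dim\Pi_{n_k-1}$ nodes, so it is Gaussian. Finally, let $P\in\Pi_m$ with $m_k<m\le m_{k+1}$. If $m<n_k$, then \eqref{eq:n1} gives
$$
\int|P|^2d\mu=Q_k(|P|^2)\ge e^{-2m/k}\|P\|_K^2 .
$$
If $m\ge n_k$, then $\int|P|^2d\mu=\int|P|^2d\mu_{k+1}\ge e^{-2m/k}\int|P|^2d\mu_0$. Thus $\mu$ has the Bernstein--Markov property on $K$. Applied to powers of a polynomial, this shows that the polynomial has the same maximum modulus on $K$ as on the support of $\mu$, so that support is $K$.
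\end{proof}

We return to the matrices considered in \cite{X}. Say that a measure is of \emph{Toeplitz type} if there are orthonormal bases $\{P_{n,k}:0\le k\le n\}$ of the spaces $\CV_n$ and finitely many constants $c^i_{j,l}$, $|j|\le1$, such that
$$
\sum_{0\le k\le n\le N}\Big\|x_iP_{n,k}-\sum_{j,l}c^i_{j,l}P_{n+j,k+l}\Big\|_{L^2(\mu)}^2=o(N^2),\qquad i=1,2 .
$$
Terms with an index out of range are omitted. The Chebyshev polynomials of the second kind on the deltoid and on the parabolic triangle have this property.

\begin{cor}\label{cor:toeplitz}
A region that supports a regular measure of Toeplitz type admits Gaussian rules if and only if it is an affine image of the deltoid or of the parabolic triangle. If $p,q$ are not both real, $K_{p,q}$ is an affine image of neither.
\end{cor}

\begin{proof}
Up to errors of Hilbert--Schmidt norm $o(N)$ on $\Pi_N$, the operators $A_i,B_i,A_i^*$ are Laurent polynomials in two commuting shifts. So the measure is slowly varying. Both statements will follow from Theorem \ref{thm:main} once we show that $p,q$ are real whenever $K_{p,q}$ supports such a measure.

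The system of segments from Lemma \ref{lem:sigma} consists of the sets $E(a(\t),b(\t))$, with $\t$ uniformly distributed, where $a_i=\sum_lc^i_{1,l}e^{il\t}$ and $b_i=\sum_lc^i_{0,l}e^{il\t}$. The slope $t=a_2/a_1$ is a nonconstant rational function of $\zeta=e^{i\t}$. The average of this system and the one in Lemma \ref{lem:family} is again a system of segments, and it contains no distinct parallel lines. Hence $E(a,b)=S_t$, and $w=w(t)$ satisfies
$$
w^2-b_1w+b_2=0,\qquad w^2-2tw+(p+q)t-pq=0 .
$$
If $b_1\equiv2t$, then $(p+q)t-pq=b_2$ is real for infinitely many real $t$. So $p+q$ is real, and therefore $p$ and $q$ are real.

Otherwise, subtracting the two equations shows that $w$ is rational in $\zeta$. By the first equation, $w$ and $\tilde w=b_1-w$ have poles only at $0$ and $\infty$. On the unit circle $\tilde w=\bar w$ and $t$ is real, so
$$
(w^2-pq)(2\tilde w-\bar p-\bar q)=(\tilde w^2-\bar p\bar q)(2w-p-q).
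$$
This cubic is the fiber product of the double covers of the $t$-line branched at $\{p,q\}$ and at $\{\bar p,\bar q\}$. Unless $p,q$ are real, these sets differ and the cubic is irreducible. It has three distinct points at infinity, since its leading form is $2w\tilde w(w-\tilde w)$. The nonconstant map $\zeta\mapsto(w,\tilde w)$ would have to attain all three at $\zeta=0,\infty$, which is impossible.
\end{proof}

Two questions remain open. We do not know whether a region $K_{p,q}$ with $p,q$ not both real carries a measure with Gaussian rules of \emph{all} degrees. We also do not know whether the chord condition in Theorem \ref{thm:main} can be replaced by the connectedness of the interior. It cannot simply be dropped, since the construction of \cite{BSX} applied to a union of intervals gives disconnected regions that admit Gaussian rules.

\end{document}
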